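\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bc}{\mathbb C}
\newcommand{\bp}{\mathbb P}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bv}{\mathbb V}
\newcommand{\bh}{\mathbb H}
\newcommand{\oo}{\mathscr O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\shom}{\mathscr H\!om}
\newcommand{\sh}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pardeg}{par-deg}

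\title[The Hodge filtration of minimal energy local systems]{Sharp bounds for the Hodge filtration of minimal energy local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minimal energy local systems, introduced by Wu, are complex variations of Hodge structure that fill out compact components of real relative character varieties. On a sphere with $n$ punctures and with generic unitary local monodromy, Wu proved that those of rank $r$ have at most two steps in their Hodge filtration once $n>5r^2-25$. We determine the largest possible number of steps for every $r$ and every $n\geq 3$: it is exactly $1+\lceil\log_{n-1}r\rceil$. In particular, the optimal condition for two steps is $n>r$. This condition still suffices when only two of the local monodromies have distinct eigenvalues and the others are merely nonscalar.
\end{abstract}

\maketitle
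\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $D=x_1+\dots+x_n$ be a reduced divisor on $\bp^1$ with $n\geq 3$, and let $C_1,\dots,C_n\subseteq \mathrm{GL}_r(\bc)$ be conjugacy classes of unitary matrices. The semisimple local systems on $\bp^1\setminus D$ with monodromy in $C_j$ around $x_j$ form a \emph{relative character variety}. It need not contain any unitary local system. Wu \cite{Wu} found a substitute, the local systems \emph{of minimal energy} (Definition~\ref{def:min}). They underlie polarizable complex variations of Hodge structure ($\bc$-VHS), and they exist whenever the relative character variety is smooth and nonempty.

By the number of \emph{steps} of an irreducible $\bc$-VHS we mean the number of its nonzero Hodge bundles. One step means that the local system is unitary. We ask how many steps a minimal energy local system can have.

\subsection{Main results}
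Following \cite[Definition 3.7]{Wu}, local monodromy data are \emph{generic} if each $C_j$ has $r$ distinct eigenvalues and every semistable parabolic Higgs bundle of degree zero with the corresponding weights is stable. For such data, \cite[Theorem 1.2]{Wu} says that there are at most two steps when $n>5r^2-25$. Our first result covers all $n$ and $r$.

\begin{theorem}\label{thm:main}
Let $\bv$ be an irreducible minimal energy local system of rank $r$ on $\bp^1\setminus D$ whose local monodromies are unitary and each have $r$ distinct eigenvalues. Then the number $N$ of steps of $\bv$ satisfies
\[
N\leq 1+\lceil \log_{n-1} r\rceil .
\]
More precisely, if $N\geq 2$ and the Hodge numbers are $r_1,\dots,r_N$ in order, then
\begin{equation}\label{eq:main}
r\geq (n-1)^{N-2}+\min(r_1,r_N).
\end{equation}
\end{theorem}

The bound on $N$ is attained for every $n$ and $r$.

\begin{theorem}\label{thm:sharp}
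Let $r\geq2$, and choose real numbers $0<\alpha_j^1<\dots<\alpha_j^r$ for $1\leq j\leq n$ with $\sum_{i,j}\alpha_j^i=1$. These weights are generic, and they are the weights of a minimal energy local system on $\bp^1\setminus D$ with exactly $1+\lceil\log_{n-1}r\rceil$ steps.
\end{theorem}

Thus the hypothesis $n>5r^2-25$ in Wu's theorem can be replaced by $n>r$, and the conclusion fails for every $n$ with $3\leq n\leq r$.

Theorem~\ref{thm:main} becomes false if repeated eigenvalues are allowed at even one puncture. Indeed, irreducible hypergeometric local systems with unitary local monodromy are rigid, hence of minimal energy, and they can have $N=r$; see \cite{Fed}. The threshold for two steps does survive.

\begin{theorem}\label{thm:repeated}
Let $\bv$ be an irreducible minimal energy local system of rank $r$ on $\bp^1\setminus D$ with unitary nonscalar local monodromies, at least two of which have $r$ distinct eigenvalues. If $n>r$, then $\bv$ has at most two steps.
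\end{theorem}

We do not know whether Theorem~\ref{thm:repeated} needs the two punctures with distinct eigenvalues.

\subsection{History and motivation}
Compact components of relative character varieties for a noncompact group were first found by Benedetto--Goldman \cite{BG}, for $\mathrm{SL}_2(\mathbb R)$ and four punctures. Deroin--Tholozan \cite{DT} treated any number of punctures. Tholozan--Toulisse \cite{TT} and Feng--Zhang \cite{FZ} then used Higgs bundles to construct such components for the classical Hermitian groups. The $\mathrm{SU}(p,q)$-Higgs bundles of \cite{TT} have two steps and are described by representations of a Kronecker quiver. Wu's theorem shows that two steps are the rule when there are many punctures. Wu also notes that the constant is not sharp, and that $n\geq4$ is enough in rank $3$. The related problem of deciding when a stable system with Hodge numbers $(1,r-1)$ exists is studied by Cheng \cite{Che}. We know of no published improvement of Wu's bound.

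The proof in \cite{Wu} estimates the degrees of the graded pieces of the adjoint bundle. We start from the same vanishing of hypercohomology, familiar from the study of minima of the Hitchin function \cite{BGG}, but read it as an orthogonality between a quotient and a subobject of the Higgs bundle. By varying the stability condition we remove the parabolic structure. We then show that each further order of orthogonality produces a new Kronecker quiver, with at least $n-1$ times as many arrows as the previous one.

Several of the tools are classical. Variation of stability for chains is developed in \cite{AGS}. The use of exceptional pairs and Kronecker modules to control semistable objects goes back to Dr\'ezet \cite{Dre}, and the deduction of semistability from orthogonality to Faltings \cite{Fal}. Perpendicular categories come from \cite{GL}.

\subsection{Structure of the paper}
Sections~\ref{sec:par} and~\ref{sec:min} fix notation and recall the minimal energy condition. Section~\ref{sec:chains} proves a rank bound for orthogonal chains without parabolic structure, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from it. Theorems~\ref{thm:sharp} and~\ref{thm:repeated} are proved in Section~\ref{sec:further}, which is independent of Sections~\ref{sec:chains} and~\ref{sec:proof}.

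\section{Parabolic bundles and chains}\label{sec:par}

Throughout, we put $d=n-2\geq1$ and $m=n-1$, and we identify $\Omega^1_{\bp^1}(\log D)$ with $\oo(d)$.

A \emph{parabolic bundle} is a vector bundle $A$ on $\bp^1$ with a decreasing flag in each fiber $A_{x_j}$, whose successive quotients carry increasing weights in $[0,1)$. We always count weights with multiplicity. The parabolic degree $\pardeg A$ is $\deg A$ plus the sum of all the weights, and $\mu_\star(A)=\pardeg A/\rank A$. A subbundle and its quotient inherit parabolic structures, and the weights of $A$ are divided between them.

For $t\in[0,1]^n$, let $A_t\subseteq A$ be the sheaf of sections whose value at each $x_j$ lies in the part of the flag with weights $\geq t_j$. Then
\begin{equation}\label{eq:average}
\int_{[0,1]^n}\deg A_t\,dt=\pardeg A-n\rank A .
\end{equation}
For parabolic bundles, $\shom(A,B)$ denotes the sheaf of maps sending $A_t$ into $B_t$ for all $t$. Its subsheaf $\widehat{\shom}(A,B)$ of \emph{strongly parabolic} maps consists of those that strictly raise weights in each fiber over $D$. Its colength at $x_j$ is the number of pairs of equal weights of $A$ and $B$. These constructions are exact on the sequence formed by a subbundle and its quotient. By Riemann--Roch,
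\begin{equation}\label{eq:RR}
\chi(\shom(A,B))=\rank A\,\rank B\,\bigl(1+\mu_\star(B)-\mu_\star(A)\bigr)-\sum_j\sum_{\alpha,\beta}\{\beta-\alpha\}.
\end{equation}
Here $\alpha$ and $\beta$ run over the weights of $A$ and $B$ at $x_j$, and braces denote the fractional part.

\begin{definition}
A \emph{parabolic chain} is a finite sum $A=\bigoplus_{p\in\bz}A^p$ of parabolic bundles with strongly parabolic maps $\theta\colon A^p\to A^{p-1}(d)$. A \emph{subchain} is a graded $\theta$-invariant subbundle. For two parabolic chains, set $G_k(A,B)=\bigoplus_p\shom(A^p,B^{p-k})$, and define $\widehat G_k(A,B)$ likewise using $\widehat{\shom}$. We write
\[
C_k(A,B)=\bigl[\,G_k(A,B)\longrightarrow \widehat G_{k+1}(A,B)(d)\,\bigr],\qquad f\longmapsto \theta f-f\theta,
\]
with terms in degrees $0$ and $1$. We call a complex \emph{acyclic} if all its hypercohomology vanishes.
\end{definition}

We will use a family of stability conditions. For a probability measure $\nu$ on $[0,1]^n$, put
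\[
\mu_\nu(A)=\frac1{\rank A}\int\deg A_t\,d\nu(t).
\]
A parabolic chain $A$ is \emph{$\nu$-semistable} if $\mu_\nu(S)\leq\mu_\nu(A)$ for all nonzero proper subchains $S$, and \emph{$\nu$-stable} if these inequalities are strict. By \eqref{eq:average}, Lebesgue measure gives the usual notions.

As $S$ runs over the subchains of $A$, the integers $\deg S$ are bounded above, and only finitely many functions $t\mapsto\deg S_t-\deg S$ occur. Hence Harder--Narasimhan filtrations exist by the usual argument, and stability is an open condition along any line segment of measures.

\begin{lemma}\label{lem:hom}
If $A$ and $B$ are $\nu$-semistable and $\mu_\nu(A)>\mu_\nu(B)$, then $\bh^0(C_k(A,B))=0$ for all $k$.
\end{lemma}
\begin{proof}
Let $f$ be a nonzero element, let $A'=A/\ker f$, and let $B'$ be the saturation of the image. For every $t$, the map $A'_t\to B'_t$ is an injection between bundles of equal rank. So $\mu_\nu(A)\leq\mu_\nu(A')\leq\mu_\nu(B')\leq\mu_\nu(B)$, a contradiction.
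\end{proof}

\section{Minimal energy local systems}\label{sec:min}

By Simpson's correspondence \cite{Sim}, irreducible $\bc$-VHS on $\bp^1\setminus D$ with unitary local monodromy correspond to parabolic chains $E$ of parabolic degree zero that are stable as Higgs bundles. With a suitable orientation convention, the local monodromy at $x_j$ has eigenvalues $e^{2\pi i\alpha}$, where $\alpha$ runs over the weights at $x_j$. A stable chain is indecomposable, so after a shift $E=E^1\oplus\dots\oplus E^N$ with every $r_p=\rank E^p$ positive.

\begin{definition}\label{def:min}
Such a chain $E$, and the corresponding local system, are \emph{of minimal energy} if $\bh^1(C_k(E,E))=0$ for all $k\geq1$.
\end{definition}

This agrees with \cite[Definition 4.3]{Wu}, which asks that the tangent space to the Higgs moduli space have only the Hodge types $(0,1)$ and $(1,0)$. Indeed, for $k\geq1$ the group $\bh^1(C_k(E,E))$ is the part of type $(-k,k+1)$, which has the same dimension as the part of type $(k+1,-k)$.

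\begin{lemma}\label{lem:H2}
Suppose that $E$ has distinct weights at $x_1$ and at $x_2$. Let $A,B$ be subquotients of $E$, and let $k\geq0$. If $\bh^1(C_i(A,B))=0$ for all $i>k$, then $H^1(G_i(A,B))=0$ and $\bh^2(C_{i-1}(A,B))=0$ for all $i>k$.
\end{lemma}
\begin{proof}
For $i\geq1$, the bundles $A^p$ and $B^{p-i}$ share no weight at $x_1$ or $x_2$. So $\widehat G_i(d)$ contains $G_i(d)(-x_3-\dots-x_n)\cong G_i$ with torsion quotient. Thus $H^1(G_i)=0$ implies $H^1(\widehat G_i(d))=0$. This in turn implies that $\bh^2(C_{i-1})=0$ and that $\bh^1(C_{i-1})$ surjects onto $H^1(G_{i-1})$. Since $G_i=0$ for large $i$, descending induction finishes the proof.
\end{proof}

\begin{corollary}\label{cor:acyclic}
Let $E$ be of minimal energy, with distinct weights at two of the punctures. Then $C_k(E,E)$ is acyclic for $k\geq1$, and $H^1(\shom(E^p,E^q))=0$ for $p>q$.
\end{corollary}
\begin{proof}
An element of $\bh^0(C_k(E,E))$ is a nilpotent endomorphism of a stable Higgs bundle, hence zero. The rest is Lemma~\ref{lem:H2}.
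\end{proof}

\section{Orthogonal chains}\label{sec:chains}

There are no parabolic structures in this section. Let $\cC$ be the abelian category of \emph{chains}, that is, finite sums $A=\bigoplus_iA^i$ of coherent sheaves on $\bp^1$ with maps $\theta\colon A^i\to A^{i-1}(d)$. We call $i$ the level, and we regard a sheaf as a chain in level $0$. Define the shift $A\sh{j}$ by $A\sh{j}^i=A^{i-j}$. Square brackets denote the cohomological shift in $\cD=D^b(\cC)$.

A nonzero locally free chain is \emph{semistable} if no nonzero subobject has larger slope $\mu=\deg/\rank$. For $A$ locally free, \cite[Sections 4--5]{GK} gives
\begin{equation}\label{eq:GK}
\Ext^s(A,B)=\bh^s\Bigl(\bigoplus_i\shom(A^i,B^i)\xrightarrow{\ f\mapsto\theta f-f\theta\ }\bigoplus_i\shom(A^i,B^{i-1})(d)\Bigr).
\end{equation}
We write $\chi(A,B)=\sum_s(-1)^s\dim\Ext^s(A,B)$. The goal of this section is the following bound.

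\begin{proposition}\label{prop:chains}
Let $X$ and $Y$ be semistable chains with $\mu(X)>\mu(Y)$. Suppose that the highest nonzero level of $X$ and the lowest nonzero level of $Y$ are both $0$. If $\RHom(X\sh{i},Y)=0$ for $0\leq i\leq\ell$, then
\[
\max(\rank X,\rank Y)\geq m^\ell .
\]
\end{proposition}

To prove it, we enclose $\mu(X)$ and $\mu(Y)$ between Farey neighbors with growing denominators. These neighbors will be the slopes of exceptional objects.

\subsection{Frames}
An object $A\in\cD$ is \emph{exceptional} if $\RHom(A,A)=\bc$. A \emph{full exceptional sequence} is a sequence of exceptional objects that generates $\cD$ as a triangulated category and satisfies $\RHom(A,B)=0$ whenever $A$ is to the right of $B$.

\begin{definition}
A \emph{frame} is a pair $(R,R')$ of semistable chains such that
\begin{itemize}
\item[(F1)] $\mu(R)>\mu(R')$, and every level of $R$ and $R'$ is a sum of copies of $\oo$ and $\oo(-1)$;
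\item[(F2)] $\dots,R\sh1,R'\sh1,R,R',R\sh{-1},R'\sh{-1},\dots$ is a full exceptional sequence;
\item[(F3)] every object of $\cC$ is an iterated extension in $\cD$ of objects $R\sh j$, $R\sh j[-1]$, $R'\sh j$, $R'\sh j[1]$ with $j\in\bz$.
\end{itemize}
\end{definition}

\begin{example}\label{ex:frame}
The pair $(\oo\sh1,\oo(-1))$ is a frame. A chain is filtered by its levels, so (F2) follows from \eqref{eq:GK} and the full exceptional sequence $\oo(-1),\oo$ on $\bp^1$. For (F3), a torsion sheaf or a line bundle of nonnegative degree is the cokernel of an injection $\oo(-1)^s\to\oo^{s'}$, and a line bundle of negative degree is the kernel of a surjection of this form.
\end{example}

Let $(R,R')$ be a frame. For every $j$, we have $\Hom(R\sh j,R')=0$ by semistability, and $\Ext^2(R\sh j,R')=0$ by (F1) and \eqref{eq:GK}. Therefore
\begin{equation}\label{eq:deg1}
\RHom(R\sh j,R')\text{ is concentrated in degree }1 .
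\end{equation}
Put $h=\dim\Ext^1(R,R')$. Let $\cK\subseteq\cD$ be the triangulated category generated by $R$ and $R'$, and let $\cA\subseteq\cC$ consist of the extensions
\[
0\longrightarrow R'^{\,w}\longrightarrow K\longrightarrow R^p\longrightarrow0 .
\]
We call $(p,w)$ the \emph{class} of $K$. The sum of $R'$ and the universal extension of $R$ by $R'^{\,h}$ is a tilting object of $\cK$. By tilting theory \cite{Bon}, $\cK\simeq D^b(\cA)$, and $\cA$ is the category of representations of the Kronecker quiver with $h$ arrows. Here $R$ is simple and injective, and $R'$ is simple and projective. In particular, $\cA$ is hereditary, so every object of $\cK$ is the sum of its shifted cohomology objects. The Euler form is
\begin{equation}\label{eq:euler}
\chi\bigl((p,w),(u,q)\bigr)=pu+wq-hpq .
\end{equation}

By (F2), the categories $\cK\sh j$ form a semiorthogonal decomposition of $\cD$. Thus each $S\in\cD$ has a finite functorial filtration with graded pieces $\pi_jS\in\cK\sh j$, and the functors $\pi_j$ are exact; see \cite[Section 2]{Kuz}. Define an exact functor
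\[
\pi\colon\cD\longrightarrow\cK,\qquad \pi S=\bigoplus_j(\pi_jS)\sh{-j}.
\]
It sends $K\sh j$ to $K$ for $K\in\cK$, and it preserves rank and degree. Consequently,
\begin{equation}\label{eq:basis}
(\rank R,\deg R)\text{ and }(\rank R',\deg R')\text{ form a basis of }\bz^2 .
\end{equation}

\begin{lemma}\label{lem:ss}
Let $K,K'\in\cA$ have classes $(p,w)$ and $(u,q)$ with $p,q\geq1$, and suppose that $\RHom(K,K')=0$. Then
\begin{enumerate}
\item $\RHom(K,R)$ and $\RHom(R',K')$ lie in degree $0$, while $\RHom(K,R')$ and $\RHom(R,K')$ lie in degree $1$;
\item $K$ and $K'$ are semistable chains.
\end{enumerate}
\end{lemma}
\begin{proof}
The first half of (1) holds because $R$ is injective and $R'$ is projective in $\cA$. For the second half, $R'$ embeds in $K'$ and $K$ surjects onto $R$, so $\Hom(K,K')=0$ forces $\Hom(K,R')=\Hom(R,K')=0$.

Let $F(S)=\RHom(K,\pi S)$. By (1) and (F3), $F(S)$ has cohomology only in degrees $0$ and $1$ for every $S\in\cC$. If $S$ is a subobject of $K'$ in $\cC$, then $H^{-1}F(K'/S)=0$, so $H^0F(S)$ injects into $H^0F(K')=0$. Hence $\chi(F(S))\leq0$. Now $\chi\circ F$ is a linear function of rank and degree. It vanishes on $K'$ and is positive on $R$, and $\mu(R)>\mu(K')$. So it is a positive multiple of $\deg-\mu(K')\rank$, and $K'$ is semistable.

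Likewise, $F'(S)=\RHom(\pi S,K')$ has cohomology only in degrees $0$ and $1$ for $S\in\cC$. As $F'(K)=0$, we get $\chi(F'(Q))\leq0$ for every quotient $Q$ of $K$. The function $\chi\circ F'$ vanishes on $K$ and is positive on $R'$, so it is a positive multiple of $\mu(K)\rank-\deg$. Thus $K$ is semistable.
\end{proof}

\subsection{Passing from one frame to the next}

\begin{definition}
A frame $(R,R')$ is \emph{adapted} to a pair of chains $(X,Y)$ if there are distinguished triangles
\[
X'\longrightarrow X\longrightarrow R^p,\qquad R'^{\,q}\longrightarrow Y\longrightarrow Y'
\]
with $p,q\geq1$, where $X'$ lies in the triangulated category generated by the terms of (F2) to the right of $R$, and $Y'$ lies in the one generated by the terms to the left of $R'$.
\end{definition}

\begin{lemma}\label{lem:step}
Let $X,Y$ be semistable chains with $\mu(X)>\mu(Y)$ and $\RHom(X,Y)=0$, and let $(R,R')$ be a frame adapted to $(X,Y)$. Then there are $A,B\in\cA$ such that $(A\sh1,B)$ is a frame adapted to $(X\sh1,Y)$. Their classes have the form $(p,w)$ and $(u,p)$, where
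\begin{equation}\label{eq:classes}
p\geq1,\qquad u,w\geq0,\qquad u+w=hp,\qquad p^2-uw=1 .
\end{equation}
\end{lemma}
\begin{proof}
Put $K=\pi_0X$ and $K'=\pi_0Y$. Since $\pi_jX=0$ for $j>0$ and $\pi_jY=0$ for $j<0$, there are maps $X\to K$ and $K'\to Y$. By semiorthogonality, $\RHom(K,K')=\RHom(X,Y)=0$, and
\begin{equation}\label{eq:adj}
\Hom(X,K)=\Hom(K,K),\qquad\Hom(K',Y)=\Hom(K',K').
\end{equation}

We first show that $K$ and $K'$ lie in $\cA$. As the frame is adapted, $H^0K$ has $R$ as a quotient, and every other $H^iK$ is a sum of copies of $R'$. Similarly, $H^0K'$ contains $R'$, and every other $H^iK'$ is a sum of copies of $R$. Both objects split, so $\RHom(H^iK,H^jK')=0$ for all $i,j$. Since $\Hom(R',H^0K')$ and $\Hom(H^0K,R)$ are nonzero, we conclude that $H^iK=H^iK'=0$ for $i\neq0$.

Let the classes of $K$ and $K'$ be $(p,w)$ and $(u,q)$, so that $p,q\geq1$. Both are semistable by Lemma~\ref{lem:ss}, and the nonzero maps in \eqref{eq:adj} give
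\[
\mu(K')\leq\mu(Y)<\mu(X)\leq\mu(K).
\]
Since $\mu(R)>\mu(R')$, this means that $pq-uw>0$. By \eqref{eq:euler} we have $pu+wq=hpq$, and therefore
\begin{equation}\label{eq:positive}
\chi(K,K)=\frac pq(pq-uw)>0,\qquad \chi(K',K')=\frac qp(pq-uw)>0 .
\end{equation}

Next consider the objects $T\in\cA$ with $\RHom(T,K')=0$. Because $\cA$ is hereditary, they are closed under images, kernels, cokernels and extensions, so they form an abelian category of finite length. Their classes satisfy the nontrivial linear equation $\chi(T,K')=0$ and are thus proportional to the class of $K$. If $T,T'$ are simple in this category, then $\chi(T,T')>0$ by \eqref{eq:positive}. Hence $\Hom(T,T')\neq0$ and $T\cong T'$. Moreover, $1-\dim\Ext^1(T,T)=\chi(T,T)>0$. So this category consists of the direct sums of copies of a single exceptional object $A$. In particular, $K$ is such a sum. In the same way, $K'$ is a sum of copies of an exceptional object $B$.

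From now on, let $(p,w)$ and $(u,q)$ denote the classes of $A$ and $B$. The formulas in \eqref{eq:positive} apply to them, and both expressions equal $1$. This gives $p=q$ and \eqref{eq:classes}.

It remains to check the conditions on $(A\sh1,B)$. The chains $A$ and $B$ are semistable of slopes $\mu(K)>\mu(K')$. Extensions between sums of $\oo$ and $\oo(-1)$ split, so (F1) holds.

For $T\in\cK$, the fiber $T'$ of the canonical map $T\to\RHom(T,B)^\vee\otimes B$ satisfies $\RHom(T',B)=0$. So its cohomology objects are sums of copies of $A$. As $\RHom(A,B)=0$, we obtain a distinguished triangle
\begin{equation}\label{eq:triangle}
\RHom(A,T)\otimes A\longrightarrow T\longrightarrow\RHom(T,B)^\vee\otimes B .
\end{equation}
Thus $B,A$ generate $\cK$, and $\dots,B\sh1,A\sh1,B,A,B\sh{-1},\dots$ is a full exceptional sequence. This is (F2).

By \eqref{eq:triangle} and Lemma~\ref{lem:ss}(1), $R$ is an iterated extension of copies of $A$ and $B[1]$, and $R'$ is an iterated extension of copies of $A[-1]$ and $B$. Hence each of $R$, $R[-1]$, $R'$, $R'[1]$ is built from $A$, $A[-1]$, $B$, $B[1]$, which gives (F3).

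Finally, the fiber of $X\to K$ is generated by the $\cK\sh j$ with $j<0$, and the cone of $K'\to Y$ by those with $j>0$. So the new frame is adapted to $(X\sh1,Y)$.
\end{proof}

We now estimate how fast frames grow. Given a frame, define a bilinear form on $K_0(\cK)$ by $\beta(S,T)=-\chi(S\sh1,T)$, and put
\[
a=\beta(R,R),\qquad b=\beta(R,R'),\qquad c=-\beta(R',R),\qquad e=\beta(R',R').
\]
Note that $b\geq0$ by \eqref{eq:deg1}. We also put $\rho=\max(\rank R,\rank R')$.

\begin{lemma}\label{lem:growth}
In the setting of Lemma~\ref{lem:step}, suppose that
\begin{equation}\label{eq:star}
h\geq d,\qquad a\geq m,\qquad e\geq m,\qquad a+e=hc+2 .
\end{equation}
Then the invariants $\tilde h,\tilde a,\tilde c,\tilde e,\tilde\rho$ of the frame $(A\sh1,B)$ also satisfy \eqref{eq:star}, and
\[
\tilde h\geq mh,\qquad\tilde\rho\geq\rho+h .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:classes}, $\max(u,w)\geq h$. Indeed, if $p=1$, then $uw=0$ and $u+w=h$, and if $p\geq2$, then $u+w\geq2h$. So one of $A$ and $B$ has at least $h+1$ composition factors in $\cA$, among which both $R$ and $R'$ occur. This gives $\tilde\rho\geq\rho+h$.

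We have $\tilde h=\beta(A,B)=p(au+ew)+bp^2-cuw$. Using $b\geq0$, $hp=u+w$ and $hc=a+e-2$, we find
\[
h\tilde h\geq(u+w)(au+ew)-(a+e-2)uw=au^2+ew^2+2uw\geq mh^2 .
\]

Next, $\tilde a=\beta(A,A)=ap^2+(b-c)pw+ew^2$, so
\[
h\tilde a\geq a\,p(hp-w)+e\,w(hw-p)+2pw .
\]
Here $hp-w=u\geq0$. Also $p^2+w^2=1+hpw$, so $p(hw-p)=w^2-1$ and $w(hw-p)\geq0$. We may therefore replace $a$ and $e$ by $m=d+1$, which yields
\[
h\tilde a\geq mh(p^2+w^2)-2dpw=mh+(mh^2-2d)pw\geq mh .
\]
Exchanging $a$ with $e$ and $u$ with $w$ gives $\tilde e=\beta(B,B)\geq m$.

Lastly, $\tilde c=\chi(B,A)=p(u+w)-huw=h$. If we view $\chi$ and $\beta$ as Gram matrices on $K_0(\cK)$, the trace of $\chi^{-1}\beta$ does not depend on the basis. In the basis $R,R'$ we have $\chi=\left(\begin{smallmatrix}1&-h\\0&1\end{smallmatrix}\right)$, and the trace is $a+e-hc=2$. In the basis $A,B$ we have $\chi=\left(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\right)$, and the trace is $\tilde a+\tilde e-h\tilde h$. Hence $\tilde a+\tilde e=\tilde h\tilde c+2$.
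\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
By \eqref{eq:GK}, the vanishing of $\RHom(X,Y)$ says that $\shom(X^0,Y^0)$ has no cohomology. After tensoring $X$ and $Y$ by the same line bundle, we may therefore assume that $X^0\cong\oo^p$ and $Y^0\cong\oo(-1)^q$. The frame of Example~\ref{ex:frame} is then adapted to $(X\sh1,Y)$. By \eqref{eq:GK}, its invariants are $h=d$, $a=e=m$, $c=2$ and $\rho=1$, so it satisfies \eqref{eq:star}.

Apply Lemmas~\ref{lem:step} and~\ref{lem:growth} successively to $(X\sh i,Y)$ for $i=1,\dots,\ell$. We obtain a frame $(R,R')$ adapted to $(X\sh{\ell+1},Y)$ with
\[
\max(\rank R,\rank R')\geq1+d+dm+\dots+dm^{\ell-1}=m^\ell .
\]
Since it is adapted, $\Hom(X\sh{\ell+1},R)$ and $\Hom(R',Y)$ are nonzero, so
\[
\mu(R')\leq\mu(Y)<\mu(X)\leq\mu(R).
\]
Write $(\rank X,\deg X)$ in the integral basis \eqref{eq:basis}. By these inequalities, the coefficient of $R$ is positive and that of $R'$ is nonnegative. Hence $\rank X\geq\rank R$. In the same way, $\rank Y\geq\rank R'$.
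\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $E=E^1\oplus\dots\oplus E^N$ be of minimal energy, with $N\geq2$ and with distinct weights at every puncture. We write $E^{<N}$ for the subchain $E^1\oplus\dots\oplus E^{N-1}$. We will extract from $E/E^1$ and $E^{<N}$ two chains to which Proposition~\ref{prop:chains} applies. The first lemma shows that acyclicity passes to semistable factors.

\begin{lemma}\label{lem:factors}
Let $X,Y$ be subquotients of $E$ with $C_k(X,Y)$ acyclic for all $k\geq1$. Suppose that they have filtrations by subchains with $\nu$-semistable factors $X_{(a)}$ and $Y_{(b)}$, where $\mu_\nu(X_{(a)})>\mu_\nu(Y_{(b)})$ for all $a,b$. Then $C_k(X_{(a)},Y_{(b)})$ is acyclic for all $a,b$ and all $k\geq1$.
\end{lemma}
\begin{proof}
We use descending induction on $k$; the complexes are zero for large $k$. Each $C_k(X_{(a)},Y_{(b)})$ has $\bh^0=0$ by Lemma~\ref{lem:hom}, and $\bh^2=0$ by Lemma~\ref{lem:H2} and the inductive hypothesis. By additivity of the Euler characteristic,
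\[
\sum_{a,b}\dim\bh^1\bigl(C_k(X_{(a)},Y_{(b)})\bigr)=-\chi(C_k(X,Y))=0.\qedhere
\]
\end{proof}

Call a triple $(X,Y,\nu)$ \emph{admissible} if
\begin{enumerate}
\item $X$ is a subquotient of $E/E^1$ with $X^N\neq0$, and $Y$ is a subquotient of $E^{<N}$ with $Y^1\neq0$;
\item $C_k(X,Y)$ is acyclic for all $k\geq1$;
\item $X$ and $Y$ are $\nu$-semistable, and $\mu_\nu(X)>\mu_\nu(Y)$.
\end{enumerate}

\begin{lemma}\label{lem:dirac}
There is an admissible triple in which $\nu$ is a Dirac measure $\delta_t$.
\end{lemma}
\begin{proof}
For $k\geq1$ we have $C_k(E/E^1,E^{<N})=C_k(E,E)$, which is acyclic by Corollary~\ref{cor:acyclic}. Take $\nu$ to be Lebesgue measure. Since $E$ is stable, the Harder--Narasimhan factors of $E/E^1$ have slope greater than $\mu_\nu(E)$, and those of $E^{<N}$ have slope less than $\mu_\nu(E)$. By Lemma~\ref{lem:factors}, suitable factors form an admissible triple.

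Now choose an admissible triple $(X,Y,\nu)$, with $\nu$ arbitrary, for which $\rank X+\rank Y$ is as small as possible. Whenever $(X,Y,\nu')$ is admissible, both $X$ and $Y$ are $\nu'$-stable. Otherwise one of them would have a nonzero proper subchain of the same slope, and Lemma~\ref{lem:factors} would give an admissible triple of smaller total rank.

The integral of $\mu(X_t)-\mu(Y_t)$ against $\nu$ is positive, so $\mu(X_t)>\mu(Y_t)$ for some $t$. Put $\nu_s=(1-s)\nu+s\delta_t$. Then $\mu_{\nu_s}(X)>\mu_{\nu_s}(Y)$ for all $s\in[0,1]$. The set of $s$ for which $(X,Y,\nu_s)$ is admissible contains $0$. It is closed because semistability is a closed condition, and it is open by the previous paragraph. Hence it contains $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $N=1$ is trivial. For $N\geq2$, let $(X,Y,\delta_t)$ be admissible. Since $\theta$ is parabolic, $X_t$ and $Y_t$ are chains in the sense of Section~\ref{sec:chains}. Their saturated subobjects are the $S_t$, where $S$ is a subchain of $X$ or $Y$. So they are semistable, and $\mu(X_t)>\mu(Y_t)$.

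Put $G_k=G_k(X,Y)$ and $G_k^t=\bigoplus_p\shom(X^p_t,Y_t^{p-k})$, the latter with no parabolic condition. Then $G_k\subseteq G_k^t$ with torsion quotient. The weights of $E$ are distinct, so for $k\geq1$ we have an inclusion of complexes
\[
C_k(X,Y)=\bigl[G_k\to G_{k+1}(d)\bigr]\ \subseteq\ C_k^t=\bigl[G_k^t\to G_{k+1}^t(d)\bigr].
\]
By \eqref{eq:GK}, $C_k^t$ computes $\RHom(X_t\sh{-k},Y_t)$. In particular, $\bh^0(C_k^t)=0$ by semistability.

We claim that $G_k=G_k^t$ for all $k\geq1$. Both vanish for large $k$. If $G_{k+1}=G_{k+1}^t$, then the quotient of the two complexes is the torsion sheaf $G_k^t/G_k$, placed in degree $0$. Since $C_k(X,Y)$ is acyclic, $H^0(G_k^t/G_k)=\bh^0(C_k^t)=0$. The claim follows by descending induction.

Thus $C_k^t=C_k(X,Y)$, and $\RHom(X_t\sh{-k},Y_t)=0$ for all $k\geq1$. Proposition~\ref{prop:chains}, applied to $X_t\sh{-N}$ and $Y_t\sh{-1}$ with $\ell=N-2$, gives
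\[
(n-1)^{N-2}\leq\max(\rank X,\rank Y)\leq\max(r-r_1,\,r-r_N).
\]
This is \eqref{eq:main}. It implies $N-2<\log_{n-1}r$, that is, $N\leq1+\lceil\log_{n-1}r\rceil$.
\end{proof}

\section{Sharpness and repeated eigenvalues}\label{sec:further}

\subsection{Examples attaining the bound}
We build a chain upward from $\oo(-1)$ by repeatedly taking global sections. For $N=2$, this gives Higgs bundles of the kind found in \cite{TT} and \cite[Example 6.2]{Wu}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Every nonempty proper subfamily of the weights has sum in $(0,1)$. So no nonzero proper subbundle can have parabolic degree zero, and the weights are generic.

Let $N=1+\lceil\log_mr\rceil$, so that $m^{N-2}<r\leq m^{N-1}$. Put $E^1=\oo(-1)$, and for $2\leq p\leq N-1$ define
\[
U_p=H^0(E^{p-1}(d)),\qquad E^p=U_p\otimes\oo .
\]
Then $\dim U_p=dm^{p-2}$, so $E^1\oplus\dots\oplus E^{N-1}$ has rank $m^{N-2}$. The space $H^0(E^{N-1}(d))$ has dimension $m^{N-1}-m^{N-2}$. Choose a subspace $U_N$ of dimension $r-m^{N-2}$, and put $E^N=U_N\otimes\oo$. Let the maps $\theta\colon E^p\to E^{p-1}(d)$ be given by evaluation of sections.

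At each $x_j$, choose a full flag in every $E^p$. Give the smallest weights to $E^N$, the next smallest to $E^{N-1}$, and so on. Then every map $E^p\to E^q$ with $p>q$ is strongly parabolic. So $E=\bigoplus E^p$ is a parabolic chain of rank $r$, and $\pardeg E=-1+1=0$.

We check stability. Let $S\subset E\cong\oo^{r-1}\oplus\oo(-1)$ be a nonzero proper $\theta$-invariant subbundle, so $\deg S\leq0$. If $\deg S=0$, then $S=W\otimes\oo$ with $W\subseteq U_2\oplus\dots\oplus U_N$. Take $0\neq s\in W$ whose highest nonzero component has the least possible level $p$. Then $\theta s\in W\otimes H^0(\oo(d))$ is supported in levels below $p$, so it vanishes. This contradicts the injectivity of $U_p\to H^0(E^{p-1}(d))$. Hence $\deg S\leq-1$. The weights of $S$ sum to less than $1$, so $\pardeg S<0$.

Finally, let $k\geq1$. Filter $C_k(E,E)$ by the level $p$ of the source. The map $f\mapsto f\theta$ raises this level, so the graded pieces are the complexes
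\[
U_p^\vee\otimes\bigl[E^q\xrightarrow{\ \theta\ }E^{q-1}(d)\bigr],\qquad 1\leq q=p-k\leq N-1 .
\]
For $q=1$, the bracket is $[\oo(-1)\to0]$, which is acyclic. For $q\geq2$, both terms have $H^1=0$, and $\theta$ is an isomorphism on $H^0$ by construction. So $C_k(E,E)$ is acyclic, and $E$ is of minimal energy.
\end{proof}

For instance, when $n=r$ this gives three steps, with Hodge numbers $(1,r-2,1)$.

\subsection{Repeated eigenvalues}
The last proof is a direct count, in which each nonscalar puncture contributes at least $1$ to the rank.

\begin{proof}[Proof of Theorem~\ref{thm:repeated}]
We assume $N\geq3$ and show that $n\leq r$. Say the weights are distinct at $x_1$ and at $x_2$. Write $M=E^N$, $L=E^1$ and $Q=E^2\oplus\dots\oplus E^{N-1}$, with ranks $a$, $b$ and $c$ respectively. Passing to the dual local system if necessary, we may assume that $a\geq b$.

Let $\delta_j$ be the number of pairs of unequal weights of $M$ and $L$ at $x_j$. Let $J$ be the set of $j$ for which all weights of $Q\oplus L$ at $x_j$ are equal, and note that $1,2\notin J$. Put $y=\chi(\shom(M,Q))$ and $z=\chi(\shom(Q,L))$. We first show that
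\begin{equation}\label{eq:yz}
y+z\geq\sum_j\delta_j-2ab,\qquad z\geq\sum_{j\in J}\delta_j .
\end{equation}
Apply Corollary~\ref{cor:acyclic} with $k=N-1$ and $k=N-2$. It shows that $\shom(M,L)$ has no cohomology, and that for $\mathscr T=\widehat{\shom}(M,L)(d)$ the differential gives an isomorphism
\begin{equation}\label{eq:iso}
H^0(\shom(M,E^2))\oplus H^0(\shom(E^{N-1},L))\cong H^0(\mathscr T).
\end{equation}
It also shows that $y=h^0(\shom(M,Q))$ and $z=h^0(\shom(Q,L))$. As $\chi(\mathscr T)=dab-\sum_j(ab-\delta_j)=\sum_j\delta_j-2ab$, the first inequality follows.

For the second, let $\mathscr T'\subseteq\mathscr T$ be the subsheaf equal to $\shom(M,L)(d)(-x_j)$ near $x_j$ for $j\in J$, and to $\mathscr T$ elsewhere. Its colength is $\sum_{j\in J}\delta_j$. It contains $\shom(M,L)(d)(-x_3-\dots-x_n)\cong\shom(M,L)$ with torsion quotient, so $H^1(\mathscr T')=0$. The strongly parabolic map $\theta\colon E^2\to L(d)$ vanishes at $x_j$ for $j\in J$, so the first summand in \eqref{eq:iso} maps into $H^0(\mathscr T')$. The second summand therefore surjects onto $H^0(\mathscr T/\mathscr T')$. This proves \eqref{eq:yz}.

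Now put
\[
o_j=\sum_{\alpha,\gamma,\beta}\bigl(\{\gamma-\alpha\}+\{\beta-\gamma\}-\{\beta-\alpha\}\bigr),
\]
where $\alpha,\gamma,\beta$ run over the weights of $M,Q,L$ at $x_j$. Each term is $0$ or $1$, and it is $1$ if $\alpha=\beta\neq\gamma$. Apply \eqref{eq:RR} to $(M,Q)$, $(Q,L)$ and $(M,L)$. Eliminating the slopes and using $\chi(\shom(M,L))=0$, we get
\[
c=\frac ya+\frac zb+\frac1{ab}\sum_jo_j=\frac{y+z}a+\Bigl(\frac1b-\frac1a\Bigr)z+\frac1{ab}\sum_jo_j .
\]
Together with \eqref{eq:yz}, this gives
\[
c+2b\geq\sum_{j\in J}\frac{\delta_j}b+\sum_{j\notin J}\Bigl(\frac{\delta_j}a+\frac{o_j}{ab}\Bigr).
\]
Each of the $n$ terms on the right is at least $1$:
\begin{itemize}
\item If $j\in J$, then some weight of $M$ differs from the weight of $L$ because the monodromy is nonscalar. So $\delta_j\geq b$.
\item If $L$ has two different weights at $x_j$, then $\delta_j\geq a$.
\item Otherwise, $L$ has a single weight $\beta$ and $Q$ has a weight different from $\beta$. If exactly $s$ weights of $M$ differ from $\beta$, then $\delta_j=sb$ and $o_j\geq(a-s)b$. So the term is at least $(sb+a-s)/a\geq1$.
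\end{itemize}
Therefore $n\leq c+2b\leq a+b+c=r$.
\end{proof}

\end{document}
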